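# Exact Billingsley and Frostman theorems for unimodular discrete spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baccelli, Haji-Mirsadeghi and Khezeli proved that the unimodular Hausdorff dimension of a unimodular discrete space lies between its lower and upper volume growth rates. We prove an exact formula for the unimodular Hausdorff *measure* in terms of an upper density of balls. It follows that the dimension always equals the essential infimum of the upper growth rate. We also show that the best constant in the unimodular Frostman lemma is $2^{\alpha+o(\alpha)}$, and that there is no loss in the limit of large radii. Finally, we give a formula for both Minkowski dimensions, and a pointwise ergodic theorem for all spaces of polynomial growth. These results settle the two problems and three conjectures stated in their paper.

## 1. Introduction

### 1.1 Setting

We follow [1, 2]. A *discrete space* is a metric space in which bounded sets are finite. We write $N_r(v)$ for the closed ball of radius $r>0$ about $v$. A random pointed discrete space $[D,o]$ is *unimodular* if it satisfies the mass transport principle
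$$\mathbb E\sum_{v\in D}g(D,o,v)=\mathbb E\sum_{v\in D}g(D,v,o)$$
for all measurable isomorphism-invariant $g\ge0$. Throughout, $[D,o]$ is unimodular.

An *equivariant process* is a random marking of $D$ whose law given $D$ is measurable, is compatible with isometries, and does not depend on $o$. A *weight* is an equivariant process $w$ with values in $[0,\infty)$, and $w(S)=\sum_{v\in S}w(v)$. We call $w$ *admissible* if $\mathbb Ew(o)<\infty$ and almost surely $w\not\equiv0$. The basic example is $w\equiv1$. Put
$$\overline{\rm gr}(w)=\limsup_{r\to\infty}\frac{\log w(N_r(o))}{\log r},$$
and define $\underline{\rm gr}(w)$ with $\liminf$.

A *gauge* will mean a nondecreasing function $\phi:[1,\infty)\to(0,\infty)$ such that
$$K:=\sup_{r\ge 1}\frac{\phi(3r)}{\phi(r)}<\infty,\qquad \lim_{r\to\infty}\frac{\phi(r+1)}{\phi(r)}=1. \tag{1.1}$$
We set $\phi(0)=0$. A superscript $\alpha\ge 0$ in place of $\phi$ refers to the gauge $r^\alpha$.

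For $M\ge1$, the *Hausdorff content* is
$$\mathcal H^\phi_M=\inf\mathbb E\,\phi(R(o)).$$
The infimum is over equivariant $R:D\to\{0\}\cup[M,\infty)$ such that the balls $N_{R(v)}(v)$ with $R(v)>0$ cover $D$. The *weighted content*, written $\xi^\alpha_M(1)$ in [1], is
$$\xi^\phi_M=\inf\mathbb E\sum_{r\ge M}c_r(o)\phi(r).$$
Here the infimum is over *fractional coverings*. These are equivariant coefficients $c_r(v)\ge0$, with finitely many nonzero at each $v$, such that $\sum_{r\ge M}\sum_{v\in N_r(x)}c_r(v)\ge1$ for every $x$.

Clearly $\xi^\phi_M\le\mathcal H^\phi_M$. Both are nondecreasing in $M$, with limits $\xi^\phi_\infty$ and $\mathcal H^\phi_\infty$. The unimodular *Hausdorff measure* (called Hausdorff size in [2]) and *Hausdorff dimension* are
$$\mathcal M^\phi(D)=1/\mathcal H^\phi_\infty,\qquad {\rm udim}_H(D)=\sup\{\alpha\ge0:\mathcal H^\alpha_1=0\},$$
where $\sup\emptyset=0$.

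Let $\lambda_r$ be the infimum of $\mathbb P(o\in S)$ over equivariant sets $S$ whose $r$-balls cover $D$. The upper and lower unimodular *Minkowski dimensions* are the limsup and liminf of $-\log\lambda_r/\log r$.

### 1.2 Previously known results

The following results are due to Baccelli, Haji-Mirsadeghi and Khezeli [1], whose paper was later merged into [2]. To my knowledge they have not been improved since. All numbering refers to [1].

* **Billingsley lemma** (Theorem 2.6). For admissible $w$,
$$\operatorname{ess\,inf}\underline{\rm gr}(w)\le{\rm udim}_H(D)\le\operatorname{ess\,inf}\overline{\rm gr}(w).$$
Problem 2.11 asks whether the second inequality is an equality when the growth rates are constant.
* **Hausdorff measure** (Lemma 2.3). If $\limsup w(N_r(o))/r^\alpha\le c$ a.s., then $\mathcal H^\alpha_\infty\ge \mathbb Ew(o)/(2^\alpha c)$.
* **Frostman lemma** (Theorem 4.2). There is a weight with $\mathbb Ew(o)=\xi^\alpha_M$ such that a.s.
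$$w(N_r(v))\le r^\alpha\quad\text{for all }v\in D,\ r\ge M. \tag{1.2}$$
In general $\mathcal H^\alpha_1\le\xi^\alpha_1(1+|\log\xi^\alpha_1|)$ (Lemma 4.7). For point processes in $\mathbb R^k$, $\mathcal H_1^\alpha\le3^k\xi_1^\alpha$ (Corollary 4.16). Conjecture 4.4 states that $\mathcal H^\alpha_M=\xi^\alpha_M$.
* **Minkowski dimension** (Theorem 2.12). For point processes in $\mathbb R^k$, the Minkowski dimensions can be computed using randomly shifted cubes, and they are at most the decay rates of $\mathbb E[1/\#N_r(o)]$.
* **Weak ergodic theorem** (Theorem 2.17). For admissible weights, $\underline{\rm gr}(w_1)\le\overline{\rm gr}(w_2)$ a.s. Problem 2.19 asks whether the growth rates are independent of the weight.

### 1.3 New results

Define the *uncentred upper density*
$$\Theta^\phi_w=\limsup_{r\to\infty}\ \max_{v\in N_r(o)}\frac{w(N_r(v))}{\phi(r)}\in[0,\infty].$$

**Theorem A (density formula).** *For every unimodular discrete space, every gauge $\phi$ and every admissible weight $w$,*
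$$\boxed{\ \mathcal H^\phi_\infty=\xi^\phi_\infty=\mathbb E\left[\frac{w(o)}{\Theta^\phi_w}\right].\ }$$
*Here $0/0=0$, and $a/0=\infty$ for $a>0$. In particular, if $\Theta^\phi_1$ is a.s. constant, then $\mathcal M^\phi(D)=\Theta^\phi_1$.*

The space need not be doubling, amenable or ergodic.

**Corollary B (Billingsley equality).** *For every admissible weight $w$,*
$${\rm udim}_H(D)=\operatorname{ess\,inf}\overline{\rm gr}(w).$$

This answers Problem 2.11 affirmatively.

**Theorem C (the Frostman constant).** *For $\alpha>0$, let $C_\alpha$ be the least constant such that $\mathcal H^\alpha_M\le C_\alpha\xi^\alpha_M$ for all unimodular discrete spaces and all $M\ge1$. Then*
$$2^\alpha\le C_\alpha\le\min\left\{3^\alpha,\ e^2\lceil(1+\alpha)\log(1+\alpha)\rceil\,2^\alpha\right\}.$$
*The lower bound holds for each fixed $M$.*

Thus Conjecture 4.4 is false for every $\alpha>0$ and every finite $M$, while by Theorem A it is true for $M=\infty$. Combined with the Frostman lemma of [1], these theorems give weights $w_M$ satisfying (1.2) with
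$$\mathbb Ew_M(o)\ge\mathcal H^\alpha_M/C_\alpha,\qquad \lim_{M\to\infty}\mathbb Ew_M(o)=\mathcal H^\alpha_\infty .$$
We do not determine the exact value of $C_\alpha$.

**Theorem D (Minkowski dimensions).** *For every unimodular discrete space, the upper and lower Minkowski dimensions are the limsup and liminf, as $r\to\infty$, of*
$$\frac{-\log\mathbb E[1/\#N_r(o)]}{\log r}.$$

Let $\mathcal I$ be the $\sigma$-field of root-independent events of the space marked by the process under consideration. The *upper logarithmic density* of $E\subseteq[1,\infty)$ is $\limsup_{T\to\infty}(\log T)^{-1}\int_{E\cap[1,T]}dr/r$.

**Theorem E (ergodic theorems).**

1. *For every admissible $w$ and gauge $\phi$, almost surely*
$$\overline{\rm gr}(w)=\overline{\rm gr}(1),\qquad\underline{\rm gr}(w)=\underline{\rm gr}(1),\qquad\Theta^\phi_w=\mathbb E[w(o)\mid\mathcal I]\,\Theta^\phi_1.$$
2. *Let $f$ be a real equivariant process with $\mathbb E|f(o)|<\infty$. Almost surely on $\{\overline{\rm gr}(1)<\infty\}$, for every $\varepsilon>0$ the set*
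$$\left\{r\ge1:\ \left|\frac{f(N_r(o))}{\#N_r(o)}-\mathbb E[f(o)\mid\mathcal I]\right|>\varepsilon\right\}$$
*has logarithmic density zero. This set can be unbounded, even if $f$ is bounded and $\#N_r(o)\asymp r$.*

Part 1 answers Problem 2.19 affirmatively. In Section 7 we prove the two remaining conjectures of [1], and compute the Hausdorff measure for Cayley graphs and for the zeros of simple random walk.

**Sources of ideas.** Theorem A is a large-scale counterpart of Federer's density theorems for spherical measure [5, §2.10]; see also Magnani [10]. The classical Vitali argument passes to ever smaller balls, which is impossible here. Instead we fix many widely separated ranges of radii, in the spirit of Ornstein and Weiss [14], and stop at a range that carries little mass.

Covering lemmas and ergodic theorems for measured equivalence relations, under doubling or temperedness assumptions, are due to Bowen and Nevo [4]. The proof of the bound $3^\alpha$ adapts the peeling argument in [11, Lemma 8.16]. Lemma 4 is a version of the modified maximal inequality of Nazarov, Treil and Volberg [13].

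## 2. Tools

We use the following standard facts; see [2, §2.5].

* A unimodular space marked by an equivariant process is unimodular.
* An equivariant property that holds a.s. at $o$ holds a.s. at all points.
* Equivariance is preserved by conditionally independent coupling, by adding i.i.d. labels, and by applying measurable isomorphism-invariant rules.

Processes that appear together are always taken jointly equivariant. The second fact shows that for admissible $w$,
$$\mathbb E[w(o);A]>0\quad\text{whenever }A\in\mathcal I\text{ and }\mathbb P(A)>0. \tag{2.1}$$

The space $D$ may itself carry marks, such as the displacement vectors of a point process. Equivariance then refers to mark-preserving isometries, and all proofs apply unchanged. Theorem A with $w\equiv1$ shows that such marks do not affect $\mathcal H^\phi_\infty$.

Formally, a ball is a pair $(v,r)$. We identify it with $N_r(v)$ when discussing intersections and coverings. The *cost* of an equivariant family $\mathcal B$ of balls is
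$${\rm cost}(\mathcal B)=\mathbb E\sum_{r:(o,r)\in\mathcal B}\phi(r).$$
Suppose $\mathcal B$ has finitely many radii, all at least $M$, and covers an equivariant set $A$. Add an $M$-ball at each point outside $A$, and keep only the largest ball at each centre. This gives
$$\mathcal H^\phi_M\le{\rm cost}(\mathcal B)+\phi(M)\,\mathbb P(o\notin A). \tag{2.2}$$

Given equivariant coefficients $c_r(v)\geq 0$ and a weight $w$, send mass $\sum_r c_r(v)w(x)1_{\{x\in N_r(v)\}}$ from $v$ to $x$. Mass transport gives
$$\mathbb E\sum_rc_r(o)\,w(N_r(o))=\mathbb E\Big[w(o)\sum_r\sum_{v\in N_r(o)}c_r(v)\Big]. \tag{2.3}$$
In particular, if $\mathcal S$ is an equivariant family of pairwise disjoint balls, then
$$\mathbb E\sum_{r:(o,r)\in\mathcal S}w(N_r(o))\le\mathbb Ew(o). \tag{2.4}$$

**Lemma 1 (selection).** *Let $\mathcal B$ be an equivariant family of balls with equivariant priorities. Suppose that the radii and priorities lie in finite deterministic sets of reals. Then there is an equivariant subfamily $\mathcal S$ of pairwise disjoint balls such that every ball of $\mathcal B$ meets a ball of $\mathcal S$ of at least the same priority.*

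*Proof.* Since the radii lie in a finite set and bounded sets are finite, each ball meets only finitely many others. Treat the priorities in decreasing order. Call a ball of the current priority *available* if it is disjoint from all balls selected so far.

For the current priority, perform infinitely many rounds of Luby's rule [9]. In each round, give the available balls fresh i.i.d. uniform labels. Select every available ball whose label is smaller than those of all other available balls meeting it.

The selected balls are pairwise disjoint. If a ball meets $n$ others, then in each round in which it is available it is selected with conditional probability at least $1/(n+1)$. So a.s. no ball remains available forever. Thus every ball of the current priority meets a selected ball of at least that priority.

The result is a measurable isomorphism-invariant function of the given data and countably many i.i.d. labels at each point. It is therefore equivariant. ∎

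If $N_r(v)$ meets $N_s(u)$, then
$$d(u,v)\le r+s\qquad\text{and}\qquad N_r(v)\subseteq N_{s+2r}(u). \tag{2.5}$$

## 3. The density formula

Fix $\phi$ and omit it from superscripts. If $x\in N_r(v)$, then $y\in N_{r+d(x,y)}(v)$. Also, $\phi(r+a)/\phi(r)\to1$ for every fixed $a\geq 0$. Hence $\Theta_w$ does not depend on the root. For the same reason, it is unchanged if $r$ is restricted to integers.

**Proposition 2.** *If $w$ is a weight with $\Theta_w\le1$ a.s., then $\xi_\infty\ge\mathbb Ew(o)$.*

*Proof.* Fix $\varepsilon>0$. Let $A_M$ be the set of points $x$ such that every ball $N_r(v)\ni x$ with $r\ge M$ satisfies $w(N_r(v))\le(1+\varepsilon)\phi(r)$. These sets increase with $M$, and a.s. $o\in A_M$ for large $M$.

Put $w_M=w1_{A_M}$. Every ball of radius $r\ge M$ has $w_M$-weight at most $(1+\varepsilon)\phi(r)$: this follows from the definition if the ball meets $A_M$, and otherwise the weight is zero. For any fractional covering $c$ with radii at least $M$, (2.3) now gives
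$$\mathbb Ew_M(o)\le\mathbb E\sum_rc_r(o)w_M(N_r(o))\le(1+\varepsilon)\,\mathbb E\sum_rc_r(o)\phi(r).$$
So $\mathbb Ew_M(o)\le(1+\varepsilon)\xi_M$. Let $M\to\infty$ and then $\varepsilon\to0$. ∎

The main step is the converse.

**Proposition 3.** *If $w$ is an integrable weight with $\Theta_w>1$ a.s., then $\mathcal H_\infty\le\mathbb Ew(o)$.*

*Proof.* Call $N_r(v)$ *heavy* if $r$ is an integer and $w(N_r(v))\ge\phi(r)$. Almost surely $o$ lies in heavy balls of arbitrarily large radius.

Fix $M\ge1$, $\varepsilon>0$ and an integer $n\ge1$. Choose successively deterministic integers
$$M\le a_1\le b_1<a_2\le b_2<\dots<a_n\le b_n$$
with the following properties.

(a) The union $A_j$ of the heavy balls with radius in $[a_j,b_j]$ satisfies $\phi(M)\,\mathbb P(o\notin A_j)\le\varepsilon$.

(b) For $j<n$ and all $r\ge a_{j+1}$, we have $\phi(r+2b_j)\le(1+\varepsilon)\phi(r)$.

Given $a_j$, (a) holds for large $b_j$. Given $b_j$, (b) holds for large $a_{j+1}$ by (1.1).

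Apply Lemma 1 to all heavy balls with radius in $\bigcup_j[a_j,b_j]$, using the radius as priority. Let $\mathcal S_j$ consist of the selected balls with radius in $[a_j,b_j]$. All selected balls are heavy and pairwise disjoint, so (2.4) gives
$$\sum_{j=1}^n{\rm cost}(\mathcal S_j)\le\mathbb Ew(o).$$
Choose a deterministic $j$ with ${\rm cost}(\mathcal S_j)\le\mathbb Ew(o)/n$, and put
$$\mathcal B=\{(u,3s):(u,s)\in\mathcal S_j\}\ \cup\ \bigcup_{i>j}\{(u,s+2b_j):(u,s)\in\mathcal S_i\}.$$

This family covers $A_j$. Indeed, a heavy ball of radius $r\in[a_j,b_j]$ meets a selected ball $(u,s)$ with $s\ge r$. By (2.5) it is contained in $N_{s+2r}(u)$. The selected ball belongs to $\mathcal S_i$ for some $i\ge j$, and $s+2r\le\min\{3s,\ s+2b_j\}$.

By (2.2), (1.1), (a) and (b),
$$\mathcal H_M\le\frac Kn\,\mathbb Ew(o)+(1+\varepsilon)\,\mathbb Ew(o)+\varepsilon.$$
Let $n\to\infty$, then $\varepsilon\to0$, and then $M\to\infty$. ∎

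**Proof of Theorem A.** Write $\Theta=\Theta_w$. Since $\Theta$ is root-independent, $w/(\Theta+\varepsilon)$ is a weight. Its upper density is at most $1$; on $\{\Theta=\infty\}$ this weight is identically zero. Proposition 2 and monotone convergence as $\varepsilon\downarrow0$ give
$$\mathbb E[w(o)/\Theta]\le\xi_\infty\le\mathcal H_\infty.$$

For the reverse inequality we may assume $\mathbb E[w(o)/\Theta]<\infty$. Then $\Theta>0$ a.s. by (2.1). The weight
$$w'=\frac{(1+\varepsilon)\,w}{\min\{\Theta,1/\varepsilon\}}$$
has upper density at least $1+\varepsilon$, and
$$\mathbb Ew'(o)\le(1+\varepsilon)\big(\mathbb E[w(o)/\Theta]+\varepsilon\,\mathbb Ew(o)\big)<\infty.$$
Proposition 3 gives $\mathcal H_\infty\le\mathbb Ew'(o)$. Let $\varepsilon\to0$. ∎

**Proof of Corollary B.** Multiplying all radii by $M$ shows that $\mathcal H_1^\alpha\le\mathcal H_M^\alpha\le M^\alpha\mathcal H_1^\alpha$. So $\mathcal H^\alpha_1=0$ if and only if $\mathcal H^\alpha_\infty=0$. By Theorem A and (2.1), this holds if and only if $\Theta_w^\alpha=\infty$ a.s.

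Every $r$-ball containing $o$ lies in $N_{2r}(o)$. Hence
$$\limsup_{r\to\infty}\frac{w(N_r(o))}{r^\alpha}\le\Theta^\alpha_w\le2^\alpha\limsup_{r\to\infty}\frac{w(N_r(o))}{r^\alpha}.$$
Let $\gamma=\operatorname{ess\,inf}\overline{\rm gr}(w)\in[0,\infty]$. It follows that $\mathcal H_1^\alpha=0$ for $0\le\alpha<\gamma$, and that $\mathcal H_1^\alpha>0$ for $\alpha>\gamma$. ∎

## 4. The Frostman constant

We prove Theorem C. In this section $\phi(r)=r^\alpha$.

**Step 1: integer multiplicities.** Fix $q>1$, an integer $L\ge1$, and $\varepsilon>0$. Take a fractional covering with radii at least $M$ and finite cost $\kappa=\mathbb E\sum_r c_r(o)r^\alpha$. Round its radii up to the values $r_j=Mq^j$, $j\ge0$. Let $\tilde c_j(v)$ be the resulting coefficient of $(v,r_j)$. The new cost is at most $q^\alpha\kappa$.

For an integer $m\ge1$, put
$$n_j(v)=\lfloor(1+\varepsilon)Lm\,\tilde c_j(v)\rfloor\,1_{\{j\le m\}},\qquad b_j(x)=\sum_{v\in N_{r_j}(x)}n_j(v).$$
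Fatou's lemma for sums gives $\liminf_{m\to\infty}m^{-1}\sum_jb_j(o)\ge(1+\varepsilon)L$ a.s. We can therefore fix $m$ so large that the set
$$A=\Big\{x:\sum_jb_j(x)\ge Lm\Big\}$$
satisfies $\mathbb P(o\notin A)\le\varepsilon$. Moreover,
$$T:=\sum_jr_j^\alpha\,\mathbb En_j(o)\le(1+\varepsilon)Lm\,q^\alpha\kappa. \tag{4.1}$$

**Step 2: the bound $3^\alpha$.** Take $L=1$, and regard $n_j(v)$ as the multiplicity of the ball $(v,r_j)$. Apply Lemma 1 to the balls of positive multiplicity, with the radius as priority. Reduce the multiplicity of each selected ball by one. Do this $m$ times, obtaining families $\mathcal S_1,\dots,\mathcal S_m$ of total cost at most $T$.

Each round removes at most one ball through any given point. So $A$ is still covered at the start of each round. By (2.5), tripling the radii in any one $\mathcal S_t$ gives a covering of $A$. Some $\mathcal S_t$ has cost at most $T/m$, so (2.2) and (4.1) give
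$$\mathcal H^\alpha_M\le3^\alpha(1+\varepsilon)q^\alpha\kappa+\varepsilon M^\alpha.$$
Let $\varepsilon\to0$ and $q\to1$, and take the infimum over fractional coverings.

**Step 3: the second upper bound.** Take $q=1+1/\alpha$ and $L=\lceil(1+\alpha)\log(1+\alpha)\rceil$. Since $\log q\ge1/(1+\alpha)$, we have $q^L\ge1+\alpha$. Thus
$$\sum_{i\ge0}q^{-iL}\le q,\qquad q^\alpha\le e. \tag{4.2}$$

Put $B_j(x)=\sum_{i\ge0}b_{j+iL}(x)$, which vanishes for $j>m$. For each $0\le j\le m$, apply Lemma 1 to all the balls $(x,r_j)$, $x\in D$, with priority $\min\{B_j(x),m\}$. Let $S_j$ be the set of selected centres. For $t=1,\dots,m$, define
$$\mathcal F_t=\{(x,2qr_j):\ 0\le j\le m,\ x\in S_j,\ B_{j+L}(x)<t\le B_j(x)\}.$$

We claim that each $\mathcal F_t$ covers $A$. Let $y\in A$. Since $\sum_{j<L}B_j(y)\ge Lm$, there is a $j<L$ with $B_j(y)\ge t$. Lemma 1 gives $x\in S_j$ with $d(x,y)\le2r_j$ and $B_j(x)\ge t$. If $B_{j+L}(x)<t$, stop. Otherwise repeat the step from $x$, with $j+L$ in place of $j$.

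This procedure stops at some level $j'\le m$, at a point $x'$ with $(x',2qr_{j'})\in\mathcal F_t$. By (4.2), the total distance travelled is at most $2r_{j'}\sum_{i\geq 0}q^{-iL}\le2qr_{j'}$. This proves the claim.

A pair $(x,j)$ contributes to $\mathcal F_t$ for at most $B_j(x)-B_{j+L}(x)=b_j(x)$ values of $t$. Applying (2.4) to the weight $n_j$ gives $\mathbb E[b_j(o);o\in S_j]\le\mathbb En_j(o)$. Therefore
$$\sum_{t=1}^m{\rm cost}(\mathcal F_t)\le(2q)^\alpha T.$$
Choose the cheapest $\mathcal F_t$. By (2.2), (4.1) and (4.2),
$$\mathcal H^\alpha_M\le(1+\varepsilon)\,e^2L\,2^\alpha\kappa+\varepsilon M^\alpha.$$
Let $\varepsilon\to0$ and take the infimum over fractional coverings.

**Step 4: the lower bound.** Fix $M\ge1$ and integers $n\ge k\ge2^\alpha$. Let $D=\{1,\dots,n\}^k$ with a uniform root. Put two distinct points at distance $M$ if they differ in every coordinate, and at distance $2M$ otherwise. This is a metric, and the space is unimodular.

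Every $M$-ball has more than $(n-1)^k$ points. So $c_M\equiv(n-1)^{-k}$ is a fractional covering, and $\xi^\alpha_M\le M^\alpha(n-1)^{-k}$.

Given points $x^1,\dots,x^l$ with $l<k$, choose $y$ such that $y_i=x^i_i$ for $i\le l$ and $y_k\notin\{x^1_k,\dots,x^l_k\}$. Then $d(y,x^i)=2M$ for all $i$. Hence every covering either uses a radius of at least $2M$ or uses at least $k$ balls. In both cases $\sum_vR(v)^\alpha\ge(2M)^\alpha$.

Thus $\mathcal H^\alpha_M\ge(2M)^\alpha n^{-k}$, and
$$\mathcal H^\alpha_M/\xi^\alpha_M\ge2^\alpha(1-1/n)^k.$$
Let $n\to\infty$. ∎

## 5. Minkowski dimensions

We prove Theorem D. Put $\eta(r)=\mathbb E[1/\#N_r(o)]$. We show that for all $r>0$ and integers $m\ge1$,
$$\eta(2r)\le\lambda_r,\qquad\lambda_{2mr}\le2\eta(r)+2^{1-m}. \tag{5.1}$$

For the first inequality, take $w(x)=1/\#N_{2r}(x)$. If $x\in N_r(v)$, then $N_r(v)\subseteq N_{2r}(x)$. So every $r$-ball has weight at most $1$. If the $r$-balls about an equivariant set $S$ cover $D$, then (2.3) gives $\mathbb Ew(o)\le\mathbb P(o\in S)$.

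For the second inequality, take $w(x)=2/\#N_r(x)+2^{1-m}$. We claim that $w(N_{mr}(v))\ge1$ for every $v$. Let $a_j=\#N_{jr}(v)$. If $a_{j+1}\le2a_j$ for some $1\le j<m$, then
$$w(N_{jr}(v))\ge2a_j/a_{j+1}\ge1.$$
Otherwise $a_m\ge2^{m-1}$, and the constant term of $w$ proves the claim.

Apply Lemma 1 to all balls of radius $mr$, with constant priority, and let $S$ be the set of selected centres. By (2.4) and the claim, $\mathbb P(o\in S)\le\mathbb Ew(o)$. By (2.5), the $2mr$-balls about $S$ cover $D$. This proves (5.1).

The first inequality shows that the upper and lower decay exponents of $\lambda$ are at most those of $\eta$. Since $\lambda$ is nonincreasing, the second inequality with $m=\lfloor r^\varepsilon\rfloor$ gives
$$\lambda_{2r^{1+\varepsilon}}\le2\eta(r)+2^{2-r^\varepsilon}\qquad(r\ge1).$$
The last term decays faster than every power of $r$. So each decay exponent of $\lambda$ is at least $1/(1+\varepsilon)$ times the corresponding exponent of $\eta$, whether finite or infinite. Let $\varepsilon\to0$. ∎

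## 6. Ergodic theorems

**Lemma 4 (maximal inequality).** *For all weights $u,w$ and all $t>0$,*
$$\mathbb E\big[w(o);\ \exists r>0:\ u(N_r(o))>t\,w(N_{2r}(o))\big]\le\mathbb Eu(o)/t.$$

*Proof.* The weight of a ball is right-continuous in its radius, so rational radii suffice. By monotone convergence, we may restrict $r$ to a finite set $F$.

Consider the balls $(v,r)$ with $r\in F$ and $u(N_r(v))>t\,w(N_{2r}(v))$. Let $A$ be the set of their centres. Select $\mathcal S$ by Lemma 1, with the radius as priority. By (2.5), doubling the radii in $\mathcal S$ gives a covering of $A$. So (2.3) and (2.4) yield
$$t\,\mathbb E[w(o);o\in A]\le t\,\mathbb E\!\!\sum_{r:(o,r)\in\mathcal S}\!\!w(N_{2r}(o))\le\mathbb E\!\!\sum_{r:(o,r)\in\mathcal S}\!\!u(N_r(o))\le\mathbb Eu(o).\qquad∎$$

**Proof of Theorem E, part 1.** Let $u,w$ be admissible. Letting $t\to\infty$ in Lemma 4 shows that, a.s. on $\{w(o)>0\}$,
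$$\sup_{r>0}\frac{u(N_r(o))}{w(N_{2r}(o))}<\infty.$$
Thus a.s. the same holds at every point $x$ with $w(x)>0$, and such a point exists. Growth rates do not depend on the centre, and are unchanged by doubling the radius. Hence $\overline{\rm gr}(u)\le\overline{\rm gr}(w)$ and $\underline{\rm gr}(u)\le\underline{\rm gr}(w)$. Symmetry gives equality.

Now regard $w$ as a mark of the space. Conditioning on an event $A\in\mathcal I$ of positive probability preserves unimodularity. Apply Theorem A to the conditioned space, first with $w$ and then with $1$. Writing $\bar w=\mathbb E[w(o)\mid\mathcal I]$, we get
$$\mathbb E[\bar w/\Theta_w;A]=\mathbb E[1/\Theta_1;A]\qquad\text{for all }A\in\mathcal I.$$
Both integrands are $\mathcal I$-measurable, so they agree a.s. By integrability and (2.1), $0<\bar w<\infty$ a.s. Therefore $\Theta_w=\bar w\,\Theta_1$. ∎

**Proof of part 2.** Write $\bar f=\mathbb E[f(o)\mid\mathcal I]$ and $V(r)=\#N_r(o)$. We work in $L^1$ of the law of $[D,o;f]$.

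*Approximation by coboundaries.* Consider measurable isomorphism-invariant real functions $g(x,y)$ for which there are constants $L,Q>0$ such that

* $g(x,y)=0$ when $d(x,y)>L$, and
* $\sum_y(|g(x,y)|+|g(y,x)|)\le Q$ for all $x$.

The *coboundaries* $b(x)=\sum_y(g(x,y)-g(y,x))$ of such functions form a vector space. In $b(N_r(o))$, the terms with both points inside the ball cancel. Thus
$$|b(N_r(o))|\le Q\,(V(r+L)-V(r)). \tag{6.1}$$

Suppose $h\in L^\infty$ annihilates all coboundaries. By mass transport, $\mathbb E\sum_yg(o,y)(h(o)-h(y))=0$ for all $g$ as above. Take
$$g(x,y)=\operatorname{sgn}(h(x)-h(y))\,1\{d(x,y)\le L,\ \#N_L(x)\le n,\ \#N_L(y)\le n\},$$
with $L$ and $n$ arbitrary positive integers. It follows that $h$ is a.s. constant on $D$. So $h(o)$ agrees a.s. with the $\mathcal I$-measurable variable $\sup_yh(y)$, and $h$ annihilates $f-\bar f$.

By the Hahn–Banach theorem we can therefore write $f-\bar f=b_n+e_n$, where $b_n$ is a coboundary with constants $L_n,Q_n$, and $\mathbb E|e_n(o)|\le4^{-n}$.

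Apply Lemma 4 with $u=|e_n|$, $w\equiv1$ and $t=2^{-n}$. By the Borel–Cantelli lemma and (6.1), almost surely, for all large $n$ and all $r>0$,
$$\left|\frac{f(N_r(o))}{V(r)}-\bar f\right|\le Q_n\left(\frac{V(r+L_n)}{V(r)}-1\right)+2^{-n}\,\frac{V(2r)}{V(r)}. \tag{6.2}$$

*Counting bad radii.* Fix a realization with this property and with $\gamma=\overline{\rm gr}(1)<\infty$. The function $F(t)=\log V(e^t)$ is nonnegative and nondecreasing. So for $s>0$,
$$\int_0^T(F(t+s)-F(t))\,dt\le sF(T+s).$$
By Markov's inequality, for all $a,s>0$,
$$\{r\geq 1:V(e^sr)>e^aV(r)\}\ \text{ has upper logarithmic density at most }\gamma s/a. \tag{6.3}$$

Fix $\varepsilon>0$ and a large $n$. For every $s>0$ we have $r+L_n\le e^sr$ for large $r$. So (6.3), with $s\to0$, shows that the first term in (6.2) exceeds $\varepsilon/2$ only on a set of logarithmic density zero. By (6.3) again, the second term exceeds $\varepsilon/2$ on a set of upper logarithmic density at most $\gamma\log2/\log(2^{n-1}\varepsilon)$. Letting $n\to\infty$ proves the density statement.

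*Exceptional radii can occur.* Let $U=\bigoplus_{n\ge1}\mathbb Z/2\mathbb Z$, with $d_U(u,v)=2^{\max\{n:u_n\ne v_n\}}$ for $u\neq v$. Give $D=U\times\mathbb Z/2\mathbb Z$ the metric
$$d((u,i),(v,j))=d_U(u,v)+1_{\{i\ne j\}}.$$
This is a countable group with an invariant metric, so it is unimodular. Also $V(r)\asymp r$.

Let $f$ be $+1$ on a uniformly chosen copy of $U$ and $-1$ on the other copy. Two points lie in the same copy exactly when their distance is even, so $f$ is equivariant. For $n\geq 1$, the ball $N_{2^n}(o)$ has $2^n$ points in the copy containing $o$ and $2^{n-1}$ points in the other. The average of $f$ over this ball is $f(o)/3$, while its average over $N_{2^n+1}(o)$ is $0$. So the averages do not converge. ∎

## 7. Applications

### 7.1 Embedded spaces

**Corollary 5.** *Suppose that unimodular spaces $[D_0,o_0]$ and $[D,o]$ can be coupled so that the first is a pointed metric subspace of the second. Then $\mathcal M^\phi(D_0)\le\mathcal M^\phi(D)$ for every gauge. The same inequality holds for the Hausdorff dimension and for both Minkowski dimensions.*

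*Proof.* Each ball of $D_0$ lies in the ball of $D$ with the same centre and radius. In particular $\Theta_1^\phi(D_0)\le\Theta_1^\phi(D)$ a.s. Apply Theorem A and Corollary B with $w\equiv1$, and Theorem D. ∎

This proves Conjecture 4.24 of [1], without its assumption that the embedding is equivariant. It also answers the question about non-equivariant embeddings that follows that conjecture.

### 7.2 Point-stationary point processes

Let $\Phi\ni0$ be a point-stationary point process in $\mathbb R^k$; that is, the mass transport principle holds for translation-invariant $g$. Use the metric of any norm, with balls $B(z,r)$, and let $\omega=|B(0,1)|$ be the volume of the unit ball. Let $W(v)$ be the Euclidean Voronoi cell of $v\in\Phi$.

We use the following consequence of Mecke's characterization of Palm measures and his inversion formula [12]; see also [8]. The process $\Phi$ is the Palm version of a stationary point process if and only if $\mathbb E|W(0)|<\infty$. In that case
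$$\mathbb P(\Psi\in\cdot)=\frac1{\mathbb E|W(0)|}\,\mathbb E\int_{W(0)}1\{\Phi-z\in\cdot\}\,dz \tag{7.1}$$
defines such a stationary process $\Psi$.

**Corollary 6.** *We have $\mathcal M^k(\Phi)=\omega/\mathbb E|W(0)|$. In particular, $\mathcal M^k(\Phi)>0$ if and only if $\Phi$ is the Palm version of a stationary point process.*

This proves Conjecture 2.15 of [1], which was established there for $k=1$.

*Proof.* The admissible weight $w_L(v)=|W(v)\cap B(v,L)|$ satisfies $w_L(N_r(v))\le\omega(r+L)^k$. Theorem A gives $\mathcal H^k_\infty\ge\mathbb Ew_L(0)/\omega$. Letting $L\to\infty$ gives $\mathcal H^k_\infty\ge\mathbb E|W(0)|/\omega$.

For the converse, assume $\mathbb E|W(0)|<\infty$. For a nonempty configuration, let $F_{r,L}$ be the fraction of the volume of $B(0,r)$ covered by the sets $W(v)\cap B(v,L)$.

For the stationary process $\Psi$, the mean $p_L=\mathbb EF_{r,L}$ does not depend on $r$, and $p_L\to1$ as $L\to\infty$. The reverse Fatou lemma gives $\mathbb E\limsup_rF_{r,L}\ge p_L$. Hence
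$$\sup_L\ \limsup_{r\to\infty}F_{r,L}=1\quad\text{a.s.}$$
This event is translation invariant. By (7.1) and $|W(0)|>0$, it also holds a.s. for $\Phi$.

The weight $w(v)=|W(v)|$ satisfies $w(N_{r+L}(0))\ge\omega r^kF_{r,L}$. Thus $\Theta^k_w\ge\omega$ a.s., and Theorem A gives $\mathcal H^k_\infty\le\mathbb E|W(0)|/\omega$. ∎

### 7.3 Cayley graphs

In a Cayley graph, all balls of a given radius have the same size. For a Cayley graph $G$ of polynomial growth of degree $d$, Theorem A therefore gives
$$\mathcal M^d(G)=\limsup_{r\to\infty}\frac{\#N_r(o)}{r^d}.$$
This is positive and finite, because $\#N_r(o)\asymp r^d$ by the theorems of Gromov [7] and Bass [3]. Positivity was predicted in [1, §3.6].

### 7.4 Zeros of simple random walk

In [1, §3.3.1] it is guessed that $\sqrt{r\log\log r}$ is a dimension function for the zero set of simple random walk. We confirm this and find the constant.

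**Corollary 7.** *Let $Z$ be the zero set of two-sided simple symmetric random walk on $\mathbb Z$. Let $\phi$ be a gauge equal to $\sqrt{r\log\log r}$ for large $r$. Then $\mathcal M^\phi(Z)=2$.*

*Proof.* List the zeros in order as $(T_i)_{i\in\mathbb Z}$, with $T_0=0$. The gaps are i.i.d., so $[Z,0]$ is unimodular. By Theorem A it suffices to show that $\Theta^\phi_1=2$ a.s.

For $n\geq 1$, the variable $T_n-n$ has the law of the first passage time of the walk to level $n$ [6, III.7]. The reflection principle and the binomial estimates in [6, Chapter VII] then give $\mathbb P(T_n>t)=O(n/\sqrt t)$. They also give, for fixed $a,b>0$,
$$\mathbb P\big(T_{\lfloor a\phi(r)\rfloor}\le br\big)=(\log r)^{-a^2/(2b)+o(1)}\qquad(r\to\infty). \tag{7.2}$$
Fix $\varepsilon\in(0,1)$.

*Upper bound.* Let $r_j=(1+\varepsilon)^j$ and $n_j=\lfloor(2+2\varepsilon)\phi(r_j)\rfloor$. Suppose a ball containing $0$, with radius in $[r_j,r_{j+1}]$, has at least $(2+4\varepsilon)\phi(r_j)$ points.

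The indices of these points form an interval containing $0$. For large $j$, this interval contains a block $[i,i+n_j]$, where $i$ is a multiple of $\lceil\varepsilon\phi(r_j)\rceil$ and $|i|\le(2+4\varepsilon)\phi(r_j)$. For that block, $T_{i+n_j}-T_i\le2(1+\varepsilon)r_j$.

There are $O_\varepsilon(1)$ possible values of $i$. By (7.2), the event has probability at most $j^{-1-\varepsilon+o(1)}$. The Borel–Cantelli lemma gives $\Theta^\phi_1\le2+4\varepsilon$ a.s.

*Lower bound.* Now let $r_j=j^{4j}$, $n_j=\lfloor(1-\varepsilon)\phi(r_j)\rfloor$ and $s_j=n_1+\dots+n_j$. The events
$$\{T_{s_j}-T_{s_{j-1}}\le r_j,\quad T_{-s_{j-1}}-T_{-s_j}\le r_j\}$$
are independent. By (7.2), their probabilities are $j^{-(1-\varepsilon)^2+o(1)}$. So a.s. infinitely many of them occur.

On the other hand,
$$\mathbb P(|T_{\pm s_{j-1}}|>\varepsilon r_j)=O_\varepsilon(s_{j-1}/\sqrt{r_j})=O_\varepsilon(j^{-2}\sqrt{\log j}),$$
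which is summable. Hence a.s. $\#N_{(1+\varepsilon)r_j}(0)\ge2n_j$ infinitely often. This gives $\Theta_1^\phi\ge2(1-\varepsilon)/\sqrt{1+\varepsilon}$. Let $\varepsilon\to0$ in both bounds. ∎
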